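\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tk}{\mathbf{k}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lo}{\mathfrak o}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Components of Springer fibres in characteristic 2]{The birational type of components of Springer fibres for classical Lie algebras in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be an irreducible component of a Springer fibre for an orthogonal Lie algebra in characteristic 2. We show that there is a dominant purely inseparable rational map from a projective space to $C$, and that $C$ is rational for a family of orbits which includes orbits with arbitrarily large component group. We also show that all orbital varieties of even orthogonal Lie algebras in characteristic 2 are stably rational.
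\end{abstract}

\section{Introduction}

The ground field $\tk$ is algebraically closed of characteristic 2, and varieties carry their reduced structure. If $x$ is a nilpotent element in the Lie algebra $\Lg$ of a connected reductive group, the Springer fibre $\cB_x$ is the variety of Borel subgroups $B$ such that $x$ lies in the Lie algebra $\Ln_B$ of the unipotent radical of $B$.

The nilpotent orbits of the classical Lie algebras over $\tk$ were classified by Hesselink \cite{Hes} and labelled by pairs of partitions $(\alpha,\beta)$ by Spaltenstein \cite{S2}. In \cite{X1}, Xue finds the component groups of centralizers in the orthogonal case and constructs the Springer correspondence, which is computed in \cite{X2}. These results concern the cohomology of $\cB_x$. Less is known about the variety itself. In good characteristic the Springer fibres of classical groups are paved by affine spaces (De Concini, Lusztig and Procesi \cite{DLP}; see also \cite[\S11]{Jan}). Kim \cite[\S15]{Kim} records that the existence of such pavings is open in bad characteristic.

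A paving would force every irreducible component of $\cB_x$ to be rational. As far as we know, this consequence has not been studied for orthogonal Lie algebras in characteristic 2. The components are built from homogeneous fibrations \cite{X2}, but the stabilizers can be disconnected or non-reduced. Artin--Schreier extensions and purely inseparable extensions therefore enter the function field.

We do not obtain a paving. What we prove is the following birational statement. Let $\Lg=\Lo_{2n+m}(\tk)$ with $m\in\{0,1\}$, let $x\in\Lg$ be nilpotent with label $(\alpha,\beta)$, and let $C$ be a component of $\cB_x$, of dimension $d$. Then there is always a dominant purely inseparable rational map $\bP^d\dashrightarrow C$. If $\alpha_i-\beta_i+2m\geq3$ for at most one index $i$, then $C$ is rational (Theorem \ref{main}). Thus the Artin--Schreier extensions never obstruct rationality of the perfected function field. For the remaining orbits we leave open whether the inseparable extension can be removed. For $\Lo_{2n}(\tk)$ we also prove, with no condition on the orbit, that every orbital variety is stably rational (Proposition \ref{orbital}).

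The method is to compare $C$ with a component $C'$ of one of Kato's exotic Springer fibres. The two components sweep out the same variety $D$ under a solvable group, and we describe both function fields in terms of the invariant functions on $D$. The relation between the exotic nilpotent cone and $\mathfrak{sp}_{2n}(\tk)$ is due to Kato \cite{Ka}; see also \cite{AHS}. The rationality of $C'$ is not a new idea: it follows from the induction used over $\mathbb C$ by Nandakumar, Rosso and Saunders \cite{NRS}, which goes back to Spaltenstein. We include a proof over $\tk$ in Section \ref{s-sp}. The new arguments are in Sections \ref{s-comp}--\ref{s-orb}.

\section{Springer fibres and symplectic modules}\label{s-mod}

In this section we describe the Springer fibres of types $B$, $C$ and $D$ inside a single flag variety.

\subsection{}
The next lemma is proved by Spaltenstein's argument \cite{S1}, which we recall.

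\begin{lemma}\label{equi}
All irreducible components of $\cB_x$ have the same dimension.
\end{lemma}
\begin{proof}
For a simple reflection $s$, call the fibres of $G/B\to G/P_s$ lines of type $s$. The line of type $s$ through $B\in\cB_x$ lies in $\cB_x$ exactly when the corresponding simple root coordinate of $x\in\Ln_B$ vanishes. This coordinate is a section $x_s$ of a line bundle on $\cB_x$.

Let $C$ be a component of maximal dimension $d$, and let $\Lambda\subset\cB_x$ be a line of type $s$ meeting $C$. If $x_s|_C=0$, then $C$ is a union of lines of type $s$. Otherwise let $C_1$ be a component of the zero set of $x_s|_C$ which meets $\Lambda$. The union of the lines of type $s$ through $C_1$ is either $C_1$ or an irreducible subvariety of $\cB_x$ of dimension $d$. In all cases $\Lambda$ lies in a component of dimension $d$.

Finally, each member $B''$ of a minimal gallery from $B$ to $B'$ satisfies $\Ln_B\cap\Ln_{B'}\subset\Ln_{B''}$. So any two points of $\cB_x$ are joined by a chain of lines in $\cB_x$.
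\end{proof}

\subsection{}\label{ss-V}
Let $V$ be a symplectic space of dimension $2n$ and put
$$\fS=\{x\in\mathrm{End}(V)\mid \la xw,w\ra=0\text{ for all }w\}.$$
Fix a nilpotent $x\in\fS$, and regard $V$ as a module over $A=\tk[[t]]$ with $t$ acting as $x$. We write $p_j$ for the coefficient of $t^j$ in $p$, with $p_j=0$ for $j<0$. There is an orthogonal decomposition into blocks
\begin{equation}\label{split}
V=\bigoplus_iV_i,\qquad V_i=(A/t^{\lambda_i})e_i\oplus(A/t^{\lambda_i})f_i,\qquad \lambda_1\geq\lambda_2\geq\cdots,
\end{equation}
with $\la ae_i+bf_i,a'e_i+b'f_i\ra=(ab'+a'b)_{\lambda_i-1}$. Indeed $\la t^jw,w\ra=0$ for all $j$ and $w$. One takes $e_1$ of maximal order $\lambda_1$, chooses $f_1$ with $\la t^je_1,f_1\ra=\delta_{j,\lambda_1-1}$, and passes to the orthogonal complement. This works over any extension field of $\tk$.

Let $Z$ be the centralizer of $x$ in $Sp(V)$. Put
$$E=\bigoplus Ae_i,\qquad E'=\bigoplus Af_i,\qquad H=\bigoplus t^{\lceil\lambda_i/2\rceil}V_i,$$
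so that $H^\perp=\bigoplus t^{\lfloor\lambda_i/2\rfloor}V_i$. If $\beta$ and $\lambda-\beta$ are both partitions, the submodule $\bigoplus t^{\beta_i}V_i$ is $Z$-stable. In particular $H$ is $Z$-stable. The quadratic form
$$q\Big(\sum a_ie_i+b_if_i\Big)=\sum(a_ib_i)_{\lambda_i-1}$$
has polar form $\la\cdot,\cdot\ra$ and vanishes on $H$.

Let $Y$ be the variety of isotropic flags $F=(F_1\subset\dots\subset F_n)$ in $V$ with $xF_j\subset F_{j-1}$. Let $\wt V=V\oplus\tk r$, with quadratic form $w+cr\mapsto q(w)+c^2$. On $F_n$ the form $q$ is the square of a linear form, say $q(w)=\la u_F,w\ra^2$. Since $q|_H=0$, we can and do choose $u_F\in H^\perp$. The flag $F$ has a unique totally singular lift to $\wt V$, given by $w\mapsto w+\la u_F,w\ra r$.

Let $\wt Y$ be the variety of these lifts. The morphism $\wt Y\to Y$ is bijective, and we use the same letter for a flag and its lift. If $D\subset Y$ is irreducible, with generic point $F$ and preimage $\wt D$, then
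\begin{equation}\label{cover}
\tk(\wt D)=\tk(D)\big(\sqrt{q(w)}:\ w\in F_n\big).
\end{equation}

\subsection{}\label{ss-types}
For $v\in V$ and a fixed $m\in\{0,1\}$, define
$$Y(v)=\{F\in Y\mid v\in F_n\},\qquad X(v)=\{F\in\wt Y\mid v\in F_n+t^mu_F\}.$$
The variety $Y(v)$ is the exotic Springer fibre of $(v,x)$.

\emph{Type $C$.} An element $x'\in\mathfrak{sp}(V)$ is uniquely of the form $w\mapsto xw+\la v,w\ra v$ with $x\in\fS$ and $v\in V$, the vector $v$ being defined by $\la x'w,w\ra=\la v,w\ra^2$. It lies in the nilradical attached to $F$ if and only if $xF_j\subset F_{j-1}$ for all $j$ and $v\in F_n$. Hence $\cB_{x'}=Y(v)$.

\emph{Type $D$.} For a quadratic form $Q$ with polar form $\la\cdot,\cdot\ra$ we have $\Lo(V,Q)=\fS$. Write $Q=q+\la v,\cdot\ra^2$ and take $m=0$. Then $Q|_{F_n}=0$ if and only if $v\in F_n+u_F$, and in that case $\sqrt{q(w)}=\la v,w\ra$ on $F_n$. So $X(v)$ is the disjoint union of two copies of $\cB_x$, one for each family of maximal totally singular subspaces.

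\emph{Type $B$.} A nilpotent element $\tilde x$ of an odd orthogonal Lie algebra kills the radical $\tk r$ and induces an element $x\in\fS$ on the quotient $V$. We may choose the complement to $\tk r$ on which the quadratic form is $q$. Then $\tilde xw=xw+\la v,w\ra r$ for some $v\in V$. The lift of $F\in Y$ is $\tilde x$-stable if and only if $\la v,w\ra=\la u_F,xw\ra$ on $F_n$. Hence $\cB_{\tilde x}=X(v)$ with $m=1$.

By Lemma \ref{equi}, each $X(v)$ and each $Y(v)$ has pure dimension.

\subsection{}\label{ss-theta}
For $g\in Z$ define $c_g\in H^\perp$ by $q(g^{-1}w)=q(w)+\la c_g,w\ra^2$. Then $u_{gF}\equiv gu_F+c_g$ modulo $gF_n$. The formula
$$g*v=gv+t^mc_g$$
defines an action of $Z(\tk)$ on $V$, and $gX(v)=X(g*v)$.

Let $\Theta\subset Z$ be the group of elements acting on each block by
$$e\mapsto\tau(e+sf),\qquad f\mapsto\tau^{-1}f,\qquad \tau\in(A/t^\lambda)^\times,\ s\in A/t^\lambda.$$
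Here and below we omit the index $i$ when working in one block. Define $c(s)\in A/t^\lambda$ by $c(s)_p=\sqrt{s_{2p+1-\lambda}}$. Then $(a^2s)_{\lambda-1}=((a\,c(s))_{\lambda-1})^2$, so the component of $c_g$ in the block is $c(s)f$. Put
$$\sigma_j=\sqrt{s_j}\ \text{ if } j\equiv\lambda-1 \pmod 2,\qquad \sigma_j=s_j\ \text{ otherwise}.$$
The reduced preimage $\wt\Theta$ of $\Theta$ in $SO(\wt V)$ has the $\tau_j$ and $\sigma_j$ of all blocks as coordinates. It acts algebraically on $\wt Y$, and on $V$ through $*$. Both groups have the same group of $\tk$-points, which we call $\Gamma$.

Still in one block, let $0\leq\beta\leq\min(\lambda,\lfloor\lambda/2\rfloor+m)$, and put
$$\alpha=\lambda-\beta,\qquad \ell=\alpha-\beta+2m\geq0.$$
The relation $g*t^\beta e=ae+bf$ means that $a=t^\beta\tau$ and $b=as+t^mc(s)$. Equivalently, $a=t^\beta\tau$, $b\in t^\beta A$, and
\begin{equation}\label{eq}
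(b+as)_{\beta+j}=\sigma_{2j+1-\ell}\qquad(0\leq j<\alpha).
\end{equation}
The left side involves only $s_0,\dots,s_j$, and $s_j$ has coefficient $a_\beta\neq0$. Given $a$ and $b$, equation \eqref{eq} determines $s_j$ if $j<\ell-1$. It is a quadratic equation for $\sigma_j$ if $j=\ell-1$. It determines $\sigma_{2j+1-\ell}$, whose index exceeds $j$, if $j\geq\ell$. So the equations can always be solved, and
\begin{equation}\label{orbit}
\Gamma*t^\beta e=\{ae+bf\mid a\in t^\beta A^\times,\ b\in t^\beta A\}.
\end{equation}
For the linear action, \eqref{orbit} holds for every $\beta\leq\lambda$.

\begin{lemma}\label{normal}
$\mathrm{(i)}$ Over any extension field of $\tk$, each $v\in V$ is conjugate under the linear action of $Z$ to a vector $\sum t^{\beta_i}e_i$ such that $\beta$ and $\alpha=\lambda-\beta$ are partitions. The pair $(\alpha,\beta)$, called the type of $v$, is determined by the Jordan types of $V$ and $V/Av$.

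$\mathrm{(ii)}$ Each $v\in V$ is conjugate under $*$ to such a vector with $\beta_i\leq\lfloor\lambda_i/2\rfloor+m$ for all $i$.
\end{lemma}
\begin{proof}
We use the following results of Achar and Henderson \cite[Proposition 2.3, Lemma 2.5, Proposition 2.8(5)]{AH}, valid over any field. Every $v\in E$ is conjugate under $\mathrm{Aut}_A(E)$ to a vector $\sum t^{\beta_i}e_i$ as in (i). For this vector, $E/Av$ has Jordan type $(\beta_i+\alpha_{i+1})_i$, and $\mathrm{End}_A(E)v=\bigoplus t^{\beta_i}Ae_i$. The group $\mathrm{Aut}_A(E)$ embeds in $Z$ by acting contragrediently on $E'$, and it preserves $q$.

For (i), first move $v$ into $E$ by the groups $SL_2(A/t^{\lambda_i})$. The last assertion holds because $\lambda$ and $(\beta_i+\alpha_{i+1})_i$ determine $\alpha$.

For (ii), consider one block, in which $v$ has component $ae+bf$. Interchanging $e$ and $f$ preserves $q$, so we may assume that $a$ has valuation at most that of $b$. If this valuation exceeds $\lfloor\lambda/2\rfloor+m$, apply $f\mapsto f+se$ for general $s$. This replaces $a$ by $a+sb+t^mc(s)$, which has valuation $\lfloor\lambda/2\rfloor+m$. By \eqref{orbit} we may thus assume that $v=\sum t^{\beta'_i}e_i$ with $\beta_i'\leq\lfloor\lambda_i/2\rfloor+m$. The normal form of this vector has $\beta_i\leq\beta'_i$, since $t^{\beta_i'}e_i\in\mathrm{End}_A(E)v$.
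\end{proof}

The pair $(\alpha,\beta)$ in (ii) is Spaltenstein's label of the orthogonal nilpotent element, as recalled in \cite[5.1]{X1}. For example, when $m=0$ the block $V_i$ is Hesselink's form module $W_{\alpha_i}(\lambda_i)$.

\section{The symplectic Lie algebra}\label{s-sp}

In this section we establish the two facts about $Y(v)$ that are needed later.

\begin{proposition}\label{sp}
Let $v$ have type $(\alpha,\beta)$.

$\mathrm{(i)}$ The orbit $Zv$ is open in $\bigoplus t^{\beta_i}V_i$, and $\dim Y(v)=\frac12(\dim Z-n)-|\alpha|$.

$\mathrm{(ii)}$ Every irreducible component of $Y(v)$ is rational.
\end{proposition}
\begin{proof}
(i) The first assertion follows from the linear form of \eqref{orbit}. Thus $\dim Zv=2|\alpha|$. Let $x'\in\mathfrak{sp}(V)$ correspond to $(x,v)$. Its centralizer is the stabilizer of $v$ in $Z$. We have $2\dim\cB_{x'}=\dim Z_{Sp(V)}(x')-n$: the inequality $\leq$ is \cite[Lemma 6.1]{X1}, and equality holds because every nilpotent orbit occurs in the Springer correspondence \cite[Theorem 6.15]{X1}. This gives the formula.

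(ii) We use induction on $n$. Consider the map $Y(v)\to\bP(\ker x\cap v^\perp)$, $F\mapsto F_1$. Its fibre over a line $\tk w$ is the variety $Y(\bar v)$ attached to $w^\perp/\tk w$.

We claim that the type of $\bar v$ depends only on which members of a certain finite family of subspaces contain $w$. Put $R=Av$ and $K_j=\ker t^j\cap R^\perp$. The Jordan type of $w^\perp/(R+\tk w)$ is determined by $\dim(R+\tk w)$ and the dimensions of the spaces
$$(t^jw^\perp+R+\tk w)^\perp=\{y\in R^\perp\cap w^\perp\mid t^jy\in\tk w\},\qquad j\geq1.$$
If $w=t^jy_0$ with $y_0\in R^\perp$, this space is $K_j\oplus\tk y_0$. If $w\notin t^jR^\perp$, it is $K_j\cap w^\perp$. So it suffices to know whether $w$ lies in $R$, in $t^jR^\perp$ and in $K_j^\perp$. The same reasoning with $R=0$ applies to $w^\perp/\tk w$, and the claim follows from Lemma \ref{normal}(i).

Let $C$ be a component of $Y(v)$. Let $U$ be the intersection of $\ker x\cap v^\perp$ with those members of the family which contain the image of $C$. The type of $\bar v$ is constant on a dense open subset of $\bP(U)$ which meets this image. Since $Y(v)$ has pure dimension, $C$ dominates $\bP(U)$. By Lemma \ref{normal}(i), applied over $L=\tk(\bP(U))$, the generic fibre is obtained by extension of scalars from a variety $Y(v')$ defined over $\tk$. Hence $\tk(C)=L(C_1)$ for a component $C_1$ of $Y(v')$, and $C_1$ is rational by induction.
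\end{proof}

\section{Comparison of the components}\label{s-comp}

In this section we attach a component of $Y(v_0)$ to each component of $X(v_0)$. Here $v_0=\sum t^{\beta_i}e_i$ is as in Lemma \ref{normal}(ii).

\subsection{}
Let $M=\bigoplus t^{\beta_i}V_i$. It has dimension $2|\alpha|$ and contains $t^mH^\perp$, so it is stable under both actions of $Z$. By \eqref{orbit}, the two actions of $\Gamma$ have the same open orbit $M^\circ\ni v_0$. This orbit is defined by the non-vanishing of the coordinate $a_{\beta_i}$ in each block with $\alpha_i>0$. Put
$$\cY=\{(F,v)\in Y\times M\mid v\in F_n\},\qquad \cX=\{(F,v)\in\wt Y\times M\mid v\in F_n+t^mu_F\}.$$
The fibres over $F$ are $F_n\cap M$ and $t^mu_F+(F_n\cap M)$. So $\cX$ and $\cY$ have the same dimension, say $\delta$. Put $d=\delta-2|\alpha|$.

\begin{proposition}\label{comp}
The varieties $X(v_0)$ and $Y(v_0)$ have pure dimension $d$. For each component $C$ of $X(v_0)$ there are a component $C'$ of $Y(v_0)$ and an irreducible closed subvariety $D\subset Y$ with the following properties.

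$\mathrm{(i)}$ $\wt\Theta C$ is dense in $\wt D$, and $\Theta C'$ is dense in $D$.

$\mathrm{(ii)}$ If $(g,F')$ is the generic point of $\wt\Theta\times C$ and $F=gF'$, then $g*v_0$ is a generic point of $t^mu_F+(F_n\cap M)$ over $\tk(\wt D)$. Similarly, for $\Theta\times C'$, the vector $gv_0$ is a generic point of $F_n\cap M$ over $\tk(D)$.

$\mathrm{(iii)}$ $D$ is stable under every connected subgroup of $Z$.
\end{proposition}
\begin{proof}
By Proposition \ref{sp}(i), the part of $\cY$ over an orbit of type $(\alpha',\beta')$ has dimension $\frac12(\dim Z-n)+|\alpha'|$. For the orbits in $M$ other than the open one we have $|\alpha'|<|\alpha|$. So $\dim Y(v_0)=d$, and every irreducible subvariety of $\cY$ of dimension $\delta$ dominates $M$.

By the definition of $\delta$, an irreducible subvariety of $\cX$ or $\cY$ of dimension $\delta$ is dense in the whole fibre over the generic point of its image in $Y$. Take such a subvariety of $\cY$, with image $D_1$. For general $F\in D_1$ the space $F_n\cap M$ meets $M^\circ$, and therefore so does its translate by $t^mu_F$. Thus the part of $\cX$ over $M^\circ$ has dimension $\delta$. This part is $\wt\Theta\cdot(X(v_0)\times\{v_0\})$, so $\dim X(v_0)=d$.

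Now let $C$ be given. Then $\wt\Theta\cdot(C\times\{v_0\})$ has dimension $\delta$. Let $D$ be the closure of its image in $Y$. The vector bundle with fibres $F_n\cap M$ over a suitable open subset of $D$ also has dimension $\delta$. Its closure is a component of $\cY$, which gives (iii). It dominates $M$, so it is the closure of $\Theta\cdot(C'\times\{v_0\})$ for some component $C'$ of $Y(v_0)$. This gives (i) and (ii).
\end{proof}

\subsection{}
The inseparable extension \eqref{cover} does not change the field of invariants.

\begin{proposition}\label{inv}
We have $\tk(\wt D)^\Gamma=\tk(D)^\Gamma$.
\end{proposition}

The proof uses a transversality statement.

\begin{lemma}\label{trans}
For general $F\in D$ we have $F_n\cap(H+E')=F_n\cap H$.
\end{lemma}
\begin{proof}
On the open subset of $D$ where $\dim(F_n\cap H)$ is minimal, the equality is an open condition. Fix $F$ in this subset. By Proposition \ref{comp}(iii), it suffices to obtain the equality after interchanging $e_i$ and $f_i$ in some blocks.

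Let $S=H^+/H$, where $H^+=\bigoplus t^{\lceil\lambda_i/2\rceil-1}V_i$, and let $N$ be the image of $F_n\cap H^+$ in $S$. The space $S$ is a sum of planes with bases $\bar e_i,\bar f_i$. If the equality fails, then multiplying by a power of $t$ gives a non-zero vector in $N\cap\bigoplus\tk\bar f_i$.

Write $S=S_{\rm odd}\oplus S_{\rm even}$ according to the parity of $\lambda_i$. The form $\la\cdot,\cdot\ra$ is symplectic on $S_{\rm odd}=H^\perp/H$, and $N\cap S_{\rm odd}$ is isotropic for it. The form $\la t\cdot,\cdot\ra$ descends to $S$ with radical $S_{\rm odd}$, so the projection of $N$ to $S_{\rm even}$ is isotropic. Now use the elementary fact (Arnold's lemma) that an isotropic subspace of a symplectic space with a symplectic basis meets some coordinate Lagrangian trivially. Applied to $S_{\rm odd}$ and to $S_{\rm even}$, it gives interchanges after which $N\cap\bigoplus\tk\bar f_i=0$.
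\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
Let $K=\tk(D)$, and let $F$ be the generic point of $D$. Choose a $K$-basis $w_1,\dots,w_\rho$ of a complement to $F_n\cap H$ in $F_n$, and put $h_j=q(w_j)$. Then $\tk(\wt D)$ is generated over $K$ by the $\sqrt{h_j}$. If $\varphi\in\tk(\wt D)^\Gamma$, then $\psi=\varphi^2$ lies in $K^2[h_1,\dots,h_\rho]$. So $d\psi=\sum p_j\,dh_j$ with $p_j\in K$.

The Lie algebra of the subgroup $\{\tau=1\}$ of $\Theta$ consists of the maps $\xi:e_i\mapsto s_if_i$, $f_i\mapsto0$. Each $\xi$ defines a derivation $\partial_\xi$ of $K$ which kills $\psi$. Since $\partial_\xi w_j\equiv\xi w_j$ modulo $F_n$, we have
$$\partial_\xi h_j=\la\xi w_j,w_j\ra=\Big\la\sum_ic(s_i)f_i,\,w_j\Big\ra^2.$$
Hence the vector $w=\sum\sqrt{p_j}\,w_j$, defined over $K^{1/2}$, is orthogonal to $\bigoplus t^{\lfloor\lambda_i/2\rfloor}Af_i$. In other words $w\in H+E'$. Lemma \ref{trans} gives $w\in F_n\cap H$, so all $p_j$ vanish. Thus $d\psi=0$. As $\tk$ is perfect, $\psi\in K^2$, and so $\varphi\in K$.
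\end{proof}

\section{The function field of a component}\label{s-field}

In this section we prove the main result.

\begin{theorem}\label{main}
Let $m\in\{0,1\}$. Let $C$ be an irreducible component, of dimension $d$, of the Springer fibre of a nilpotent element of $\Lo_{2n+m}(\tk)$ with label $(\alpha,\beta)$.

$\mathrm{(i)}$ The perfect closures of $\tk(C)$ and $\tk(\bP^d)$ are isomorphic over $\tk$. In particular there is a dominant purely inseparable rational map $\bP^d\dashrightarrow C$.

$\mathrm{(ii)}$ If $\ell_i=\alpha_i-\beta_i+2m$ is at least $3$ for at most one index $i$, then $C$ is rational.
\end{theorem}

We use the following lemma of Miyata \cite{Mi}, in the form given in \cite[Theorem 3.1]{AHK}.

\begin{lemma}\label{miyata}
Let $z$ be transcendental over a field $L$. Let $\Gamma$ be any group acting on $L(z)$, preserving $L$, with $\gamma z\in L^\times z+L$ for all $\gamma\in\Gamma$. Then $L(z)^\Gamma=L^\Gamma(h)$ for some $h\in L[z]$, possibly constant.
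\end{lemma}

\subsection{}\label{ss-list}
By \ref{ss-types} and Lemma \ref{normal}, we may take $C$ to be a component of $X(v_0)$. Let $C'$ and $D$ be as in Proposition \ref{comp}. Put $\cK=\tk(\wt\Theta\times C)$, with $\Gamma$ acting by left translation on the first factor. Then $\cK^\Gamma=\tk(C)$.

Let $(g,F')$ be the generic point, and put $F=gF'$ and $v=g*v_0=\sum a_ie_i+b_if_i$. The field $\cK$ is generated over $\tk(\wt D)$ by the coordinates of $g$. We adjoin generators one at a time, in three stages:
\begin{enumerate}
\item block by block, the $\sigma_j$ with $0\leq j<\min(\ell,\alpha)$, in increasing order of $j$;
\item block by block, the coefficients of $a$ and then those of $b$, in increasing order;
\item block by block, the remaining $\sigma_j$ and then the $\tau_j$ with $j\geq\alpha$, in increasing order.
\end{enumerate}
The $\tau_j$ with $j<\alpha$ are coefficients of $a$. If there is exactly one block with $\ell\geq3$, we put it first.

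Left translation by $\gamma=(\tau',s')$ sends $(\tau,s)$ to $(\tau'\tau,\,s'+\tau'^{-2}s)$, and $v$ to $\gamma*v$. The series $\tau'^{-2}$ has only even powers of $t$. Hence $\gamma$ sends each generator to a non-zero constant multiple of itself plus an element of the preceding field. In particular all the intermediate fields are $\Gamma$-stable.

\begin{lemma}\label{stage}
Let $\sigma_j$ be a generator of the first stage, and let $L$ be the preceding field. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma_j$ is transcendental over $L$;
\item[(b)] $\sigma_j\in L$;
\item[(c)] $\sigma_j\notin L$ and $\sigma_j^2\in L$.
\end{enumerate}
Case $\mathrm{(c)}$ does not occur under the hypothesis of Theorem \ref{main}$\mathrm{(ii)}$. After each step, $v$ is a generic point of an affine subspace of $M$ defined over the field obtained so far.
\end{lemma}
\begin{proof}
To the generator $\sigma_j$ attach the vector $w_j=t^{\alpha-1-j}(e+sf)$ of its block. Suppose that $y\in M$ has component $a'e+b'f$ in this block. Then $\la y,w_j\ra=(b'+a's)_{\beta+j}$, so the linear form $\la\cdot,w_j\ra$ on $M$ involves only $s_0,\dots,s_j$. Let $P$ be the span of the vectors attached to all the preceding generators.

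We prove by induction that $v$ is a generic point, over $L$, of an affine subspace $N$ defined over $L$ whose direction is
$$N^0=F_n\cap M\cap P^\perp.$$
At the start this is Proposition \ref{comp}(ii).

On $M$ write $\la\cdot,w_j\ra=\eta+s_j\xi$, where $\xi(y)=a'_\beta$ and $\eta$ is defined over $L$. By \eqref{eq}, the affine function
$$\Phi=\eta+s_j\xi+\sigma_{2j+1-\ell}$$
vanishes at $v$. Its last term lies in $L$ if $j<\ell-1$, and it equals $\sigma_j$ if $j=\ell-1$. Since $\xi(v)\neq0$, the element $\sigma_j$ is algebraic over $L(v)$.

Suppose first that $\sigma_j$ is transcendental over $L$. Then $\Phi$ does not vanish identically on $N$. For $j<\ell-1$ this is because $\xi|_N\neq0$, and for $j=\ell-1$ it is because $\Phi=\eta+\sigma_j+\sigma_j^2\xi$. The transcendence degree of $v$ over $L(\sigma_j)$ is $\dim N-1$. So $v$ is a generic point of the hyperplane $\Phi=0$ in $N$, as required.

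Suppose now that $\sigma_j$ is algebraic over $L$. Then $v$ is still generic in $N$ over $L(\sigma_j)$. So $\Phi$ vanishes on $N$, and $\la\cdot,w_j\ra$ vanishes on $N^0$. The inductive statement is preserved, and it remains to locate $\sigma_j$.

\emph{Case 1: $j=\ell-1$.} We claim that $\xi|_{N^0}\neq0$. Otherwise both $w_j=t^{\alpha-\ell}(e+sf)$ and $w'=t^{\alpha-1}f$ lie in $(N^0)^\perp=F_n+M^\perp+P$. Thus
$$w'+p_1+n_1\in F_n,\qquad w_j+p_2+n_2\in F_n,$$
with $p_1,p_2\in P$ and $n_1,n_2\in M^\perp=\bigoplus t^{\alpha_i}V_i$.

Consider the form $(y,y')=\la t^{2m}y,y'\ra$, which vanishes on $F_n$. Since $\alpha_i-\ell_i=\beta_i-2m$, the map $t^{2m}$ sends $w'$, $w_j$, $P$ and $M^\perp$ into $M$. So $n_1$ and $n_2$ pair to zero with all the vectors involved. The vectors $w_j,p_1,p_2$ lie in the isotropic submodule $\bigoplus A(e_i+s_if_i)$. The component of $p_2$ in the current block is divisible by $t^{\alpha-\ell+1}$, and $2m+(\alpha-1)+(\alpha-\ell)=\lambda-1$. Hence $(w',p_2)=0$ and $(w',w_j)=1$. We obtain
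$$0=(w'+p_1+n_1,\ w_j+p_2+n_2)=1,$$
a contradiction.

As $\eta+\sigma_j^2\xi$ vanishes on $N^0$, the claim gives $\sigma_j^2\in L$. Evaluating $\Phi$ at an $L$-point $y$ of $N$ gives $\sigma_j=\eta(y)+\sigma_j^2\xi(y)\in L$. So (b) holds.

\emph{Case 2: $j<\ell-1$.} Evaluating $\Phi$ at an $L$-point of $N$ where $\xi\neq0$ gives $s_j\in L$. So (b) or (c) holds. Case (c) requires $j\equiv\lambda-1\equiv\ell-1\pmod2$, hence $j\leq\ell-3$ and $\ell\geq3$.

Assume now that $j\equiv\ell-1\pmod 2$, that the current block is the first one, and that all other blocks have $\ell_i\leq2$. We show that $s_j$ is a square in $L$.

Let $y\in F_n\cap M$ have component $a'e+b'f$. If $b'+a's$ had valuation $\beta+j'$ with $j'\leq j$, then $t^{j-j'}y$ would lie in $N^0$ without being orthogonal to $w_j$. So
$$b'\equiv a's\pmod{t^{\beta+j+1}}.$$
Choose $y$ defined over $\tk(D)$ with $a'_\beta\neq0$, which is possible by Proposition \ref{comp}(ii). Let $\kappa=\frac12(\ell-1-j)-m$. This is an integer with $\kappa\geq1-m$, and $2\kappa+2\beta+j=\lambda-1$. For the other blocks $2\kappa+2\beta_i\geq\lambda_i$, so they do not contribute to $q(t^\kappa y)$. Therefore
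$$q(t^\kappa y)=(a'^2s)_{2\beta+j}=a'^{\,2}_\beta s_j+a'^{\,2}_{\beta+1}s_{j-2}+a'^{\,2}_{\beta+2}s_{j-4}+\cdots.$$
The left side is a square in $\tk(\wt D)$ by \eqref{cover}, and $s_{j-2},s_{j-4},\dots$ are squares in $L$. Hence $s_j$ is a square in $L$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{stage}, after the first stage $v$ is a generic point of an affine subspace. So each generator of the second stage either lies in the preceding field or is transcendental over it. The field obtained after the second stage is algebraic over $\tk(\wt D)(v)$, and thus has transcendence degree $\delta=d+2|\alpha|$.

In the third stage, the generators $\sigma_{2j+1-\ell}$ with $\ell\leq j<\alpha$ lie in the preceding field, by \eqref{eq}. The number of other generators in a block is
$$2\lambda-\min(\ell,\alpha)-\alpha-\max(\alpha-\ell,0)=2\beta.$$
Since $\cK$ has transcendence degree $2n+d=\delta+2|\beta|$, each of these is transcendental over the preceding field.

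Put $K_0=\tk(D)^\Gamma$, which equals $\tk(\wt D)^\Gamma$ by Proposition \ref{inv}. We pass to invariants along the tower. By Lemma \ref{miyata}, a transcendental step changes the field of invariants by a trivial or a simple transcendental extension. A step of type (c) changes it by a purely inseparable extension. Let $\epsilon$ be $d$ minus the transcendence degree of $K_0$. Then $\tk(C)$ and $K_0(z_1,\dots,z_\epsilon)$ have isomorphic perfect closures, where the $z_j$ are indeterminates. If no step of type (c) occurs, these two fields are themselves isomorphic.

Now treat $\tk(\Theta\times C')$ over $\tk(D)$ in the same way. Adjoin first the coordinates of $gv_0$, and then the $s_j$ and $\tau_j$ with $j\geq\alpha$. The $s_j$ with $j<\alpha$ are determined by $b=as$. By Proposition \ref{comp}(ii) and the same count, every step is trivial or transcendental. Hence $\tk(C')\cong K_0(z_1,\dots,z_\epsilon)$. This field is purely transcendental over $\tk$ by Proposition \ref{sp}(ii). Both assertions follow.
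\end{proof}

\section{Orbital varieties}\label{s-orb}

In this section $m=0$. An orbital variety is an irreducible component of the intersection of a nilpotent orbit with $\Ln_B$.

\begin{proposition}\label{orbital}
Every orbital variety of $\Lo_{2n}(\tk)$ is stably rational.
\end{proposition}
\begin{proof}
We may assume that the Lie algebra is $\Lo(V,Q)$ with $Q=q+\la v_0,\cdot\ra^2$, and that the orbit is that of $x$. Let $F^0$ be a totally singular flag, and let
$$\Ln=\{x'\in\fS\mid x'F^0_j\subset F^0_{j-1}\text{ for all }j\}.$$
Let $\mathcal V\subset\Ln$ be the orbital variety. Let $\mathcal Q_0$ be the affine space of quadratic forms which have polar form $\la\cdot,\cdot\ra$ and vanish on $F_n^0$.

The symplectic transvections along the vectors of a basis of $F_n^0$ generate a group $\mathbb G_a^n$. This group fixes $F^0$ and acts simply transitively on $\mathcal Q_0$. So $\mathbb G_a^n\times\mathcal V$ is a component of the intersection $I$ of $\Ln\times\mathcal Q_0$ with the $Sp(V)$-orbit of $(x,Q)$. Put
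$$W=\{(g,Q')\in Sp(V)\times\mathcal Q_0\mid(g^{-1}xg,Q')\in I\}.$$
The fibres of $W\to I$ are cosets of $Z$. The decomposition \eqref{split}, applied over the function field of $\mathbb G_a^n\times\mathcal V$, gives a rational section over this component. So some component of $W$ is birational to $Z^0\times\mathbb G_a^n\times\mathcal V$.

On the other hand, the map $(g,Q')\mapsto(gF^0,Q'\circ g^{-1})$ makes $W$ a Zariski locally trivial principal bundle, under a Borel subgroup of $Sp(V)$, over
$$J=\{(F,Q'')\in Y\times ZQ\mid Q''|_{F_n}=0\}.$$
The orbit $ZQ$ is open in the affine space $\{q+\la v,\cdot\ra^2\mid v\in M\}$. The variety $J$ is the bijective image of the part of $\cX$ over the open orbit $Z*v_0$. By Proposition \ref{comp}, each component of $J$ dominates one of the varieties $D$ and is dense in the fibre over its generic point. This fibre is open in an affine space over $\tk(D)$, because the condition $Q''|_{F_n}=0$ is linear in $Q''$.

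Connected linear algebraic groups over $\tk$ are rational, so $\mathcal V$ is stably birational to $D$. The last paragraph of the proof of Theorem \ref{main} shows that $\tk(\Theta\times C')$ is purely transcendental over $\tk(D)$. Since $\Theta$ and $C'$ are rational, $D$ is stably rational.
\end{proof}

\section{Complements}

In this section we illustrate the range of Theorem \ref{main}(ii) and say what remains open.

\subsection{Examples}
In $\Lo_{2n}(\tk)$ we have $\ell_i=2\chi(\lambda_i)-\lambda_i$, where $\chi$ is Hesselink's index function. Theorem \ref{main}(ii) therefore applies to all $x$ with $x^2=0$, and to all nilpotent $x$ when $n\leq5$. For $n=6$ it applies to every orbit except the one with label $((3,3),\emptyset)$.

It also applies when $\lambda_1>\dots>\lambda_r$ are odd and $\chi(\lambda_i)=(\lambda_i+1)/2$. The component group is then $(\mathbb Z/2)^{r-1}$ by \cite[Proposition 7.1]{X1}. In this example $\ell_i=1$ for all $i$, and the first stage in \ref{ss-list} consists of one Artin--Schreier equation for each block.

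\subsection{}
The only obstacle to rationality in our argument is case (c) of Lemma \ref{stage}. We do not know whether $C$ is rational in general when two or more of the $\ell_i$ are at least 3. The arguments concern generic points only, and they do not show that $\cB_x$ is paved by affine spaces. We have not treated unipotent classes, the duals of the Lie algebras of types $B$ and $C$, or the exceptional types.

\end{document}
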